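\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cH}{\mathcal H}
\newcommand{\pH}{\mathcal H^{\times}}
\newcommand{\bigoh}{\mathcal O}
\newcommand{\visit}{\operatorname{visit}}

\title{Extending Partial 1-Planar Drawings by Elementary Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the extension problem for 1-planar drawings, a connected subgraph $H$ of a graph $G$ has already been drawn, and the rest of $G$ must be added so that no edge is crossed more than once. Eiben, Ganian, Hamm, Klute and N\"ollenburg (ICALP 2020) proved that this problem is fixed-parameter tractable in the number $k$ of missing edges. Their proof and its later generalizations reduce the instance to bounded treewidth, encode it in monadic second-order logic, and apply Courcelle's Theorem.

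We give a short proof that relies only on textbook facts about plane graphs. It writes the dual of the given drawing as a word and lists the short subsequences of this word up to renaming. The resulting algorithm runs in time $2^{\bigoh(k\log k)}\cdot n$. A small addition handles IC-planar drawings as well.
\end{abstract}

\section{Introduction}

A drawing extension problem asks whether a given drawing $\cH$ of a subgraph $H$ can be completed to a drawing of the whole graph $G$ in a prescribed style. For planar drawings, Angelini et al.~\cite{Angelini} solved this problem in linear time. For \emph{1-planar} drawings, where every edge may be crossed once, it is NP-complete even when $H$ is a single vertex, because it then amounts to recognizing 1-planar graphs~\cite{GB}.

Eiben, Ganian, Hamm, Klute and N\"ollenburg~\cite{Eiben} therefore considered instances in which $H$ is connected and only $k$ edges are missing. Their main theorem states that \textsc{1-Planar Drawing Extension} is fixed-parameter tractable (FPT) in $k$. The proof enumerates abstract patterns of solutions and decides which of them can be realized. It then encodes $\cH$ by an auxiliary graph, prunes the instance until that graph has bounded treewidth, and describes the placement of each pattern by a formula, to which Courcelle's Theorem~\cite{Courcelle} is applied. For the special case $V(G)=V(H)$ they also give a direct algorithm with running time $k^{2k}\cdot n^{\bigoh(1)}$.

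The theorem has since been generalized. Ganian et al.~\cite{Ganian} adapted the same strategy to edge insertion with several crossings per edge. Hamm and Hlin\v{e}n\'y~\cite{HH} allowed $H$ to be disconnected and took the number of new crossings as the parameter, and Hamm, Klute and Parada~\cite{HKP} covered further drawing styles. Each of these proofs again combines a treewidth reduction with Courcelle's Theorem.

\subsection*{Contributions}

We give an elementary, self-contained proof of the theorem of Eiben et al., together with an explicit running time. Throughout, $n=|V(G)|+|E(G)|$.

\begin{theorem}\label{thm:main}
\textsc{1-Planar Drawing Extension} can be solved in time $2^{\bigoh(k\log k)}\cdot n$. In particular, it is FPT in $k=|E(G)\setminus E(H)|$.
\end{theorem}

Sections~\ref{sec:prelims} and~\ref{sec:problem} fix the terminology. The proof, in \textbf{Section~\ref{sec:main}}, has two parts.
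\begin{enumerate}
\item A solution passes through at most $3k$ \emph{doors}, namely the edges that it crosses and the corners where it attaches to $\cH$. It can be moved, face by face, to any similar set of doors. Once the doors are known, brute force finds it.
\item A walk around a breadth-first search tree writes the doors as a word. A recursion on the intervals of this word finds one set of doors from each similarity class.
\end{enumerate}

Three steps of the earlier proof become unnecessary. We only move solutions that already exist, so there are no abstract patterns to define and realize. We delete nothing from $\cH$, so faces never merge and no pruned instance has to be analyzed. Finally, the cyclic orders around all faces are restrictions of a single linear order, so comparing words takes the place of the logical encoding and of Courcelle's Theorem.

Eiben et al.\ also prove tractability in $k$ for IC-planar drawings. In \textbf{Section~\ref{sec:ic}} we recover this by putting labels on the doors.

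\begin{theorem}\label{thm:ic}
\textsc{IC-Planar Drawing Extension} can be solved in time $2^{\bigoh(k\log k)}\cdot n\log n$.
\end{theorem}

Their results on a second parameter, the vertex+edge deletion distance, are not treated here.

\smallskip
\noindent\textbf{Further Related Work.}\quad
We keep two insights of~\cite{Eiben}: a solution stays close to the vertices where it attaches, and it interacts with a face only through a cyclic order of boundary points. Routing new edges through an augmented dual graph is standard in edge insertion~\cite{GMW}. Encoding a plane graph by a walk around a spanning tree goes back to Mullin~\cite{Mullin}; see also Bernardi~\cite{Bernardi}.

The second part of our proof solves a rooted version of plane subgraph isomorphism. Dynamic programming over few breadth-first layers is due to Baker~\cite{Baker}. Eppstein~\cite{Eppstein} applied it to planar subgraph isomorphism, and Dorn~\cite{Dorn} to subgraphs with a prescribed embedding. Our recursion is a stripped-down form of their method, in which intervals of a word play the role of a graph decomposition. We prove it in full and use none of their results.

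\section{Preliminaries}\label{sec:prelims}

\noindent\textbf{Drawings.}\quad
The graphs $G$ and $H$ are simple. In a drawing, edges are simple curves with no vertex in their interior. An interior point shared by edges is a proper crossing of exactly two edges. As in~\cite{Eiben}, two edges have at most one point in common, so adjacent edges do not cross. A drawing is \emph{1-planar} if no edge is crossed more than once. It is \emph{IC-planar} if, in addition, the crossed edges form a matching. The \emph{planarization} $\pH$ of a drawing $\cH$ is the plane graph obtained by turning each crossing into a vertex.

\smallskip
\noindent\textbf{Plane Multigraphs.}\quad
Every edge of a multigraph, including a loop, has two ends, called \emph{darts}. A \emph{rotation system} specifies the clockwise order of the darts at each vertex. We use the Jordan curve theorem and the following standard facts~\cite{MT} about a connected multigraph with at least one edge.
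\begin{itemize}
\item An embedding in the sphere is determined by its rotation system, up to an orientation-preserving homeomorphism. A rotation system comes from such an embedding if and only if its number of facial walks satisfies Euler's formula. This can be tested in linear time.
\item Cutting the sphere along an embedding gives a closed polygon $P_f$ for each face $f$. Every edge gives two \emph{sides}, and every vertex of degree $d$ gives $d$ \emph{corners}. Several of these may belong to the same polygon, where they remain distinct.
\end{itemize}

\section{Setting Up the Extension Problem}\label{sec:problem}

A drawing of $G$ \emph{extends} a drawing $\cH$ of a connected subgraph $H$ if its restriction to $H$ has the same planarization as $\cH$, with the same rotation system and outer face. Drawings are input and output in this combinatorial form.

\begin{mdframed}
\textsc{1-Planar Drawing Extension}\\
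\emph{Instance:} A graph $G$ and a 1-planar drawing $\cH$ of a connected subgraph $H\subseteq G$.\\
\emph{Task:} Compute a 1-planar drawing of $G$ that extends $\cH$, or report that none exists.
\end{mdframed}

Replacing ``1-planar'' by ``IC-planar'' gives \textsc{IC-Planar Drawing Extension}. A drawing as requested is a \emph{solution}. After a homeomorphism, a solution contains $\cH$ itself. We work on the sphere; this loses nothing, since the new curves can be moved off the point at infinity.

The vertices and edges of $H$ are \emph{old}, and the others are \emph{added}. A \emph{terminal} is an old vertex incident to an added edge. There are at most $2k$ terminals.

\emph{We may assume that $G$ is connected, that $H$ has an edge, and that $k\geq1$.} Indeed, a component of $G$ without old edges only has to be 1-planar, since it can be drawn in a small empty disk. Isolated vertices are trivial. Each of the at most $k$ other such components is 1-planar if and only if a drawing of one of its edges can be extended, and we solve this as a separate instance.

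It is convenient to ignore the rule about adjacent edges. The usual uncrossing argument permits this.

\begin{observation}\label{obs:adjacent}
A 1-planar extension of $\cH$ in which adjacent edges are allowed to cross can be turned in linear time into one in which they do not.
\end{observation}

\begin{proof}
Let $uv$ cross $uw$ at a point $p$. One of the two edges, say $uv$, is added. Redraw its part between $u$ and $p$ closely along $uw$, on the side on which $uv$ continues towards $v$. This removes the crossing. It creates none, because $uw$ has no other crossing. Repeat as long as necessary.
\end{proof}

From now on, solutions may therefore contain crossings between adjacent edges.

\section{Using Doors for \textsc{1-Planar Drawing Extension}}\label{sec:main}

We first show that a solution only depends on the shape of a small subgraph of an augmented dual of $\pH$. We then compute one subgraph of each shape.

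\subsection{Moving a Solution}

Place a vertex, also called $f$, in the center of the polygon $P_f$ of every face $f$ of $\pH$. Draw \emph{spokes} from it to the midpoint of every side and to every corner that belongs to a terminal. The two spokes that meet at the midpoint of an edge of $\pH$ form the \emph{door} of that edge. A spoke to a corner is a \emph{corner door}.

The faces and terminals, joined by the doors, form a plane multigraph $D$ of size $\bigoh(n)$. It is the dual of $\pH$ with the terminals attached, so it is connected. The darts of $D$ at a face $f$ are the spokes of $P_f$. For a set $X$ of doors, $D[X]$ is the subgraph formed by $X$ and its endpoints. A door is \emph{open} if
\begin{itemize}
\item it is a corner door or the door of an old edge that is uncrossed in $\cH$, and
\item each of its endpoints is within distance $3k$ of some terminal in $D$.
\end{itemize}

A solution crosses each old edge at most once, so we may assume that added edges cross old edges at their midpoints. The \emph{trace} of the solution consists of the doors of the old edges crossed by added edges, and the doors of the corners through which added edges reach terminals.

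\begin{lemma}\label{lem:trace}
The trace $X$ of a solution consists of at most $3k$ doors, all of them open. Every face that contains a part of an added edge is a vertex of $D[X]$.
\end{lemma}

\begin{proof}
An added edge has two ends and at most one crossing, so $|X|\leq3k$. Take a point of an added edge inside a face $f$. Since $G$ is connected, we can walk from this point along added edges until we reach a terminal. The walk changes faces, and finally reaches the terminal, only through doors of $X$. Hence $f$ is joined to a terminal by a path in $D[X]$, whose length is at most $3k$. This applies in particular to every face of $D[X]$. Finally, an edge that is crossed in $\cH$ cannot be crossed again, so all doors of $X$ are open.
\end{proof}

\begin{definition}
Two sets $X$ and $Y$ of doors are \emph{similar} if there is an isomorphism $\varphi$ from $D[X]$ to $D[Y]$, acting on vertices and darts, that fixes each terminal, maps faces to faces, and preserves the clockwise order of the darts at each vertex.
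\end{definition}

\begin{lemma}\label{lem:move}
If $X$ is the trace of a solution and $Y$ is a similar set of open doors, then $Y$ is also the trace of a solution.
\end{lemma}

\begin{proof}
Let $\varphi$ witness the similarity, and let $f$ be a face of $D[X]$. The curves that the solution draws inside $P_f$ reach its boundary exactly at the tips of the spokes that belong to $X$. These are distinct points on a circle, and $\varphi$ preserves their cyclic order. So there is a homeomorphism from the boundary of $P_f$ to the boundary of $P_{\varphi(f)}$ that takes the tip of each such spoke $d$ to the tip of $\varphi(d)$. Extend it radially to the polygons.

Now erase all added vertices and edges. For every face $f$ of $D[X]$, use the homeomorphism to copy the former contents of $P_f$ into $P_{\varphi(f)}$. By Lemma~\ref{lem:trace}, everything that was erased is copied. Different faces go to different faces, so the crossings between added edges are the same as before. A curve that ended at a terminal still ends at that terminal. Two curves that met at a door $e$ now meet at the door $\varphi(e)$, from opposite sides of its old edge. Thus the pieces join up to a drawing of $G$ with trace $Y$, in which every added edge has as many crossings as before. The old edges crossed by added edges are pairwise distinct because $\varphi$ is injective, and they are uncrossed in $\cH$ because their doors are open. The drawing is therefore 1-planar.
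\end{proof}

\begin{lemma}\label{lem:test}
Given a set $Y$ of at most $3k$ open doors, in time $2^{\bigoh(k\log k)}\cdot n$ we can find a solution or conclude that $Y$ is not the trace of a solution.
\end{lemma}

\begin{proof}
Try all ways of making the following choices.
\begin{enumerate}
\item Choose disjoint pairs of edges to cross. A pair consists of two added edges, or of an added edge and an old edge whose door is in $Y$. Subdivide the two edges of each pair by a common crossing vertex.
\item For each end of an added edge at a terminal $t$, choose a corner of $t$ whose door is in $Y$. Order the ends assigned to each corner.
\item Choose a rotation at each added vertex. At each new crossing vertex, choose a rotation in which the two edges alternate.
\end{enumerate}
These are $\bigoh(k)$ decisions with $\bigoh(k)$ options each. Together with $\pH$, every outcome defines a connected multigraph with a rotation system, which we test by Euler's formula. If it passes, its embedding induces the given rotation system on $\pH$, and hence is the planarization of a solution. Conversely, the planarization of any solution with trace $Y$ is among the outcomes.
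\end{proof}

\subsection{Listing the Sets of Doors up to Similarity}

By Lemmas~\ref{lem:move} and~\ref{lem:test}, it suffices to find one set of at most $3k$ open doors from each similarity class. We turn this into a task about a word.

\begin{lemma}\label{lem:word}
In time $\bigoh(n)$ we can arrange the darts of the open doors in a sequence $W$ with the following properties.
\begin{enumerate}
\item[\textup{(W1)}] The darts at each vertex appear in clockwise order.
\item[\textup{(W2)}] No two doors $e\neq e'$ alternate, that is, have their darts in the order $e,e',e,e'$.
\item[\textup{(W3)}] Wherever $W$ is cut in two, only $\bigoh(k^2)$ vertices have darts in both parts.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a breadth-first search tree $T$ of $D$ with an arbitrary root, and call the following procedure on the root.
\begin{quote}
$\visit(v)$: Write down the darts at $v$ in clockwise order, beginning with the dart of the tree edge to the parent of $v$ (at the root, with any dart). Directly after writing the dart of a tree edge to a child $u$, call $\visit(u)$.
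\end{quote}
Delete from the output the darts of all doors that are not open, and call the result $W$. The open doors are found by one more breadth-first search, started from all terminals. Property~(W1) is immediate.

The two darts of a tree edge are consecutive, so a tree edge alternates with no door. The procedure walks once around $T$, and writes the remaining darts in the order in which they leave a narrow disk around $T$. Outside this disk the non-tree edges are disjoint arcs. By the Jordan curve theorem their ends do not alternate, which proves~(W2).

An endpoint of an open door is within distance $3k$ of a terminal, so its depth in $T$ differs from the depth of that terminal by at most $3k$. The vertices with darts in $W$ thus have at most $2k(6k+1)$ different depths. Of two vertices with the same depth, one is completely visited before the visit of the other begins. So at most one vertex of each depth has darts on both sides of a given cut, which proves~(W3).
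\end{proof}

A dart in an interval $I$ of $W$ is \emph{loose} if the other dart of its door lies outside $I$. We call $I$ \emph{thin} if it has at most one loose dart. In particular, $W$ itself is thin.

\begin{observation}\label{obs:split}
Every thin interval with at least two darts can be cut into two nonempty thin intervals.
\end{observation}

\begin{proof}
If there is no loose dart, cut off the first dart; each part then has exactly one loose dart. If $d$ is the loose dart, cut directly before or directly after $d$, so that both parts are nonempty. A door with one dart in each part would alternate with the door of $d$, contrary to~(W2). Hence no new dart becomes loose.
\end{proof}

\begin{lemma}\label{lem:list}
In time $2^{\bigoh(k\log k)}\cdot n$ we can compute a list of $2^{\bigoh(k\log k)}$ sets of at most $3k$ open doors, such that every set of at most $3k$ open doors is similar to one on the list.
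\end{lemma}

\begin{proof}
Write each dart of $W$ as the pair $(v,e)$ of its vertex and its door. We call the vertices and doors that occur in $W$ \emph{symbols}. A symbol is \emph{local} to an interval $I$ if it is not a terminal and all its occurrences lie in $I$. Two subsequences of $I$, not necessarily contiguous, are \emph{$I$-equivalent} if a permutation of the symbols local to $I$ turns one into the other. A subsequence is \emph{short} if it has at most $6k$ darts.

\smallskip\noindent\emph{There are few classes.}
Let $I$ be thin. Only $\bigoh(k^2)$ symbols occur in $I$ without being local to it: at most $2k$ terminals, at most one door, and $\bigoh(k^2)$ faces, by~(W3) applied at both ends of $I$. In a subsequence of $I$, replace the local symbols by $1,2,3,\dots$ in order of first occurrence. Two subsequences are $I$-equivalent exactly when this gives the same string. For a short subsequence, the string has at most $12k$ entries from an alphabet of size $\bigoh(k^2)$. So the short subsequences of $I$ fall into $2^{\bigoh(k\log k)}$ classes.

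\smallskip\noindent\emph{The recursion.}
For a thin interval $I$ we compute a set $R(I)$ that contains one short subsequence from each class. This is trivial if $I$ is a single dart. Otherwise, cut $I=I_1I_2$ by Observation~\ref{obs:split} and compute $R(I_1)$ and $R(I_2)$. Form all short concatenations $B_1B_2$ with $B_1\in R(I_1)$ and $B_2\in R(I_2)$, and keep one from each $I$-equivalence class.

To see that no class is missed, let $A_1A_2$ be a short subsequence of $I$, where $A_j$ lies in $I_j$. By induction, a permutation $\pi_j$ of the symbols local to $I_j$ turns $A_j$ into some $B_j\in R(I_j)$. A symbol local to one part does not occur in the other, and it is local to $I$. Hence $\pi_1\pi_2$ is a permutation of the symbols local to $I$ that turns $A_1A_2$ into $B_1B_2$.

Starting from $W$, the recursion meets $\bigoh(n)$ intervals. Each cut takes constant time if we pass on the position of the loose dart. Locality is tested in constant time from the first and last occurrence of a symbol. So $R(W)$ is computed in time $2^{\bigoh(k\log k)}\cdot n$.

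\smallskip\noindent\emph{The list.}
Output every set of doors whose darts form a member of $R(W)$. Let $X$ be a set of at most $3k$ open doors. Its darts form a short subsequence $A$, which is $W$-equivalent to some $B\in R(W)$. Every door in $A$ occurs twice, so the same holds in $B$, and $B$ consists of the darts of a set $Y$ on the list. Map the $i$-th dart of $A$ to the $i$-th dart of $B$. This defines an isomorphism from $D[X]$ to $D[Y]$. It fixes each terminal and maps faces to faces, because terminals are not local. It preserves the clockwise orders by~(W1). Thus $X$ and $Y$ are similar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the list of Lemma~\ref{lem:list} and apply Lemma~\ref{lem:test} to each of its members. If a solution is found, apply Observation~\ref{obs:adjacent} and output the result. Otherwise, report that there is none. This takes time $2^{\bigoh(k\log k)}\cdot n$.

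Suppose that a solution exists. By Lemma~\ref{lem:trace}, its trace consists of at most $3k$ open doors, so it is similar to a set $Y$ on the list. By Lemma~\ref{lem:move}, $Y$ is itself the trace of a solution. Hence the algorithm finds a solution when it tests $Y$.
\end{proof}

\section{Using Labeled Doors for \textsc{IC-Planar Drawing Extension}}\label{sec:ic}

For IC-planarity, the crossed edges must still form a matching after a solution has been moved. We ensure this by the color-coding technique of Alon, Yuster and Zwick~\cite{AYZ}, in the following form.

\begin{fact}[\cite{NSS}]\label{fact:hash}
Given an $m$-element set $V$ and an integer $q\geq 1$, one can compute in time $2^{\bigoh(q)}m\log m$ a family of $2^{\bigoh(q)}\log m$ maps $V\to\{1,\dots,q\}$ such that every subset of $V$ of size at most $q$ is mapped injectively by one of them.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:ic}]
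The assumptions of Section~\ref{sec:problem} are justified as before. For the door of an old edge to be open, we now also require that this edge shares no endpoint with an edge crossed in $\cH$. Lemma~\ref{lem:trace} remains true for IC-planar solutions.

Apply Fact~\ref{fact:hash} with $V=V(H)$ and $q=2k$, and do the following for each map $c$ in the family. Let $\lambda(v)=v$ if $v$ is a terminal, and $\lambda(v)=c(v)$ otherwise. Give the open door of an old edge $uv$ the label $\{\lambda(u),\lambda(v)\}$, and give corner doors the empty label. In the proof of Lemma~\ref{lem:list}, add the label to each dart as a third entry that is never renamed. There are $\bigoh(k^2)$ labels, so the bounds are unchanged, and the similarities obtained now preserve labels. Apply Lemma~\ref{lem:test} to every set on the list, accepting only IC-planar outcomes. The total time is as claimed.

Suppose that there is an IC-planar solution, and let $F$ be the set of old edges crossed by its added edges. Some map $c$ is injective on the at most $2k$ endpoints of $F$. For this $c$, move the solution to a set $Y$ on the list by a label-preserving similarity, as in Lemma~\ref{lem:move}. The set of crossed edges changes only in that each $e\in F$ is replaced by an old edge $e'$ whose door is open and has the same label. We check that this set is still a matching.
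\begin{itemize}
\item The edge $e'$ shares no endpoint with an edge crossed in $\cH$, because its door is open.
\item It shares no endpoint with a crossed added edge, because it contains the same terminals as $e$.
\item The edges of $F$ form a matching and $\lambda$ is injective on their endpoints, so their labels are pairwise disjoint. Hence no two of the edges $e'$ share an endpoint.
\end{itemize}
Thus $Y$ is the trace of an IC-planar solution, which is among the outcomes tried for $Y$.
\end{proof}

\section{Concluding Remarks}

We have shown that extending a connected 1-planar drawing by $k$ edges reduces to comparing short subsequences of one word. The connectivity of $H$ is essential to our argument, since it makes every face a disk. We do not know an equally short proof for disconnected $H$, a case covered by Hamm and Hlin\v{e}n\'y~\cite{HH}. Dorn's algorithm~\cite{Dorn} also raises the question of whether the running time can be improved to $2^{\bigoh(k)}\cdot n$.

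Our argument does not apply to the vertex+edge deletion distance, which does not bound the size of a trace. \textsc{1-Planar Drawing Extension} is solvable in polynomial time for each fixed value of that parameter~\cite{EibenXP}, but to our knowledge its fixed-parameter tractability remains open~\cite{CGK}.

\end{document}
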